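# On the surjectivity of Néron's specialisation map

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $K$ be the function field of a curve over a field $k$ which is not algebraic over a finite field. We prove that the Mordell–Weil group of an abelian variety over $K(t_1,\dots,t_n)$ specialises isomorphically at a Zariski dense set of $K$-rational points, and continues to do so after every algebraic extension of $k$. The main ingredient is a Lefschetz theorem for sections of abelian schemes along smooth rational curves, valid in every characteristic. As an application, Schinzel's problem on rational points in families of curves has a positive answer over every finitely generated field of characteristic $0$ which is not a number field.

**Contents**

§0. Introduction
§1. A Lefschetz Theorem for Mordell–Weil Groups
§2. Bijective Specialisations
§3. Curves and Schinzel's Problem

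## §0. Introduction

Let $k$ be a field of characteristic $p\ge0$, $S$ a smooth, geometrically connected variety over $k$, and $\mathcal A\to S$ an abelian scheme. For a curve $C\subset S$, consider the restriction map
$$\mathcal A(S)\to\mathcal A(C).\tag{0.1}$$
Néron's method produces curves for which (0.1) is injective (cf. [Serre], 11.1). Graber, Harris, Mazur and Starr asked for a family of curves on whose very general member it is bijective (cf. [GHMS], [Fakhruddin]).

In characteristic $0$, such a family was found in a special case in [Fakhruddin], and in general in [Graber-Starr] (see also [Qu]). Two cases remained, to our knowledge, open. In positive characteristic, the curves of [Graber-Starr] are reducible. Over a countable field such as $\overline{\mathbb Q}$, a very general member need not exist. We treat both cases, excluding only the algebraic extensions of finite fields from the second.

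Our geometric result is the following (cf. Theorem 1.1, Corollary 1.5 and Remark 1.6).

**Theorem A.** *Let $k\subset\Omega$ be algebraically closed fields of **arbitrary characteristic**, and $A$ an abelian variety over $k(x,t)$. Let $g\in\Omega(x)$ be a rational function of degree $\ge3$ which is generic over $k$, and $A_g$ the fibre of $A$ at $t=g(x)$. Then*
$$A_g(\Omega(x))=A(k(x,t))+\operatorname{Tr}_{k(x,t)/k}(A)(\Omega).$$

For the remaining statements, assume that $k$ is **not algebraic over a finite field**. Let $B$ be a smooth, projective, geometrically connected curve over $k$, and put $K=k(B)$ and $\mathbf t=(t_1,\dots,t_n)$. Every finitely generated field which is neither finite nor global arises as such a $K$, and so does $\overline{\mathbb Q}(x)$. Our main result is a converse to Néron's theorem over $K$ (cf. Theorem 2.1).

**Theorem B.** *Let $T$ be a torsor under an abelian variety over $K(\mathbf t)$. Then there is a Zariski dense set of points $u\in K^n$ such that the specialisation map*
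$$T\bigl(k'(B)(\mathbf t)\bigr)\to T_u\bigl(k'(B)\bigr)$$
*is **bijective** for **every** algebraic extension $k'/k$.*

**Corollary C.** *Let $\mathcal A\to S$ be as above, with $\dim S\ge1$. Then there is a smooth, geometrically connected, locally closed curve $C\subset S$, defined over $k$, such that (0.1) is **bijective** over every algebraic extension of $k$.*

The closest arithmetic results are those of [Keller], on ranks along the members of a pencil on a surface, and of [Kloosterman], on families of elliptic surfaces. Both work over a finitely generated constant field, and compare a member of a family with the generic member by specialising Néron–Severi groups. We use the same device. It does not control the sections which appear on the *geometric* generic member, and this is the role of Theorem A (cf. Remark 2.5).

For curves in place of abelian varieties we obtain two results (cf. §3).

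**Theorem D.** *Assume that $p=0$. Then Theorem B also holds when $T$ is a smooth, projective, geometrically connected curve of genus $\ge1$.*

**Theorem E.** *Assume that $p=0$ and that $k$ is **Hilbertian**. Let $f\in K[\mathbf t,y,z]$. If $f(u,y,z)$ has a zero in $K^2$ for every $u$ in a nonempty Zariski open subset of $K^n$, then $f$ has a zero in $K(\mathbf t)^2$.*

Schinzel raised the question answered by Theorem E for number fields, with $u$ running over the integers (cf. [DKLN], Question 1.4). We prove nothing about global fields, and there the statements are expected to be false. Under the Birch and Swinnerton-Dyer conjecture, root numbers give counterexamples to the analogues of Theorems B and E (cf. [Cassels-Schinzel], [Conrad-Conrad-Helfgott], [DKLN]).

Theorem A is proved in §1, Theorem B and Corollary C in §2, and Theorems D and E in §3.

### Notations

For $d\ge1$, let $V_d\subset\mathbb A^{2d+1}$ be the open variety parametrising the rational functions
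$$g=\frac{c_0+\dots+c_dx^d}{e_0+\dots+e_{d-1}x^{d-1}+x^d}$$
whose numerator and denominator are coprime. We call $g$ *generic* if its $2d+1$ coefficients are algebraically independent over $k$. We write $\Gamma_g\subset\mathbb P^1\times\mathbb P^1$ for its graph.

An object over $k(x,t)$ is tacitly spread out over a dense open subset of $\mathbb A^2$. If $\Gamma_g$ meets this subset, a subscript $g$ denotes restriction to the generic point of $\Gamma_g$. We use three standard facts.

**(F1)** (cf. [Conrad]) Let $L/F$ be a finitely generated regular extension and $A$ an abelian variety over $L$. The trace $\operatorname{Tr}_{L/F}(A)$ commutes with extension of $F$, and $A(L)/\operatorname{Tr}_{L/F}(A)(F)$ is finitely generated. Up to isogeny, $A$ is the product of its trace and an abelian variety of trace zero. If the trace is zero and $F$ is algebraically closed, then $A(L)$ is unchanged when $F$ is enlarged.

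**(F2)** (cf. [BLR], 8.4, Corollary 6) A rational section of an abelian scheme over a regular scheme, or of a torsor under it, is defined everywhere.

**(F3)** A torsor $T$ under an abelian variety $A$ admits a finite morphism $\mu:T\to A$ with $\mu(y+a)=\mu(y)+ma$, for some integer $m>0$.

## §1. A Lefschetz Theorem for Mordell–Weil Groups

In this section $k\subset\Omega$ are algebraically closed, and $S=\mathbb P^1\times\mathbb P^1$ has coordinates $(x,t)$. Let $A$ be an abelian variety over $k(x,t)$, extended to an abelian scheme $\mathcal A$ over a dense open subset $S^\circ\subset S$. For a scheme $X$ over $S$, write $X^\circ$ for the inverse image of $S^\circ$. Fix a prime $l\ne p$.

**Theorem 1.1.** *Assume that $\operatorname{Tr}_{k(x,t)/k(x)}(A)=0$. Let $g\in\Omega(x)$ be generic of degree $d\ge3$. Then $A(k(x,t))\to A_g(\Omega(x))$ is **bijective**.*

As in [GHMS] and [Graber-Starr], we degenerate the curve to a reducible one. Here $\Gamma_g$ can only degenerate by acquiring vertical lines. When $p>0$, all of these may be tangent to $S\setminus S^\circ$, so that we have no control along them. We therefore split off two vertical lines independently, and use each branch of the degeneration to control the line belonging to the other. Three lemmas are needed.

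**Lemma 1.2.** *Let $g\in\Omega(x)$ be generic of degree $d\ge1$.*

(i) *The field $k(x,g)\simeq k(x,t)$ is algebraically closed in $\Omega(x)$.*

(ii) *If $\operatorname{Tr}_{k(x,t)/k(x)}(A)=0$, then $\operatorname{Tr}_{\Omega(x)/\Omega}(A_g)=0$.*

*Proof.* (i) The curve $\Gamma_g$ is the geometric generic member of a very ample linear system on $S$. By Bertini's theorem ([Jouanolou], Théorème 6.3), $L\otimes_{k(x,t)}\Omega(x)$ is a field for every finite separable extension $L/k(x,t)$. Hence $\Omega(x)$ contains no nontrivial separable algebraic extension of $k(x,g)$.

Suppose that $p>0$, that $u\in k(x,t)$, and that $u(x,g)$ is a $p$-th power in $\Omega(x)$. Differentiation gives $u_x(x,g)+u_t(x,g)g'=0$. The elements $x,g,g'$ are algebraically independent over $k$, because the value and the derivative of a function of degree $d$ at a point can be prescribed generally. So $u_x=u_t=0$, and $u$ is a $p$-th power in $k(x,t)$.

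(ii) By (i) and (F1), the torsion subgroup of $A_g(\Omega(x))$ is finite. A nonzero trace would make it infinite. ∎

**Lemma 1.3.** *Assume that $\operatorname{Tr}_{k(x,t)/k(x)}(A)=0$. Let $h\in\Omega(x)$ be generic of degree $\ge1$, and $F\subset\Omega$ the algebraic closure of the field generated over $k$ by its coefficients. Let $b_1,\dots,b_r\in\Omega\setminus F$ be distinct, with $r\ge1$. Put $L_i=\{b_i\}\times\mathbb P^1$ and $C=\Gamma_h\cup L_1\cup\dots\cup L_r$. Then every section of $\mathcal A$ over $C^\circ$ is the restriction of a unique element of $A(k(x,t))$.*

*Proof.* Let $P$ be such a section. By Lemma 1.2 (ii) and (F1), its restriction to $\Gamma_h$ is defined over $F(x)$. By (F1), its restriction to $L_i$ is defined over $\overline{k(b_i)}(t)$. Thus its value at the node $(b_i,h(b_i))$ is rational over
$$F(b_i)\cap\overline{k(b_i)}\bigl(h(b_i)\bigr)=k\bigl(b_i,h(b_i)\bigr).$$
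This equality holds because $F(b_i)$ and $\overline{k(b_i)}$ are linearly disjoint over $k(b_i)$.

The node lies over the generic point of $S$, so this value is that of some $Q_i\in A(k(x,t))$. The node is also a generic point of $\Gamma_h$ over $F$, and of $L_i$ over $\overline{k(b_i)}$. Hence $P=Q_i$ on both curves. Since $\Gamma_h\to S$ is dominant, $Q_i$ is unique and independent of $i$. ∎

**Lemma 1.4.** *Let $V$ be a smooth connected $k$-variety, and $\mathcal C\subset S\times V$ a flat family of curves whose geometric generic fibre is the graph of a generic function. Let $w$ be a geometric point of $\mathcal C$ over a geometric point $v$ of $V$. Assume that, near $w$, the fibre $\mathcal C_v$ is also the graph of a generic function.*

*Let $X$ and $\Sigma$ be the strict henselisations of $\mathcal C$ and $S$ at $w$ and at its image. Let $X_0$ and $M$ be the special fibre and the geometric generic fibre of $X$ over the strict henselisation of $V$ at $v$. Then the pullback maps*
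$$H^i(X_0^\circ,\mathcal A[l])\leftarrow H^i(\Sigma^\circ,\mathcal A[l])\to H^i(M^\circ,\mathcal A[l])$$
*are isomorphisms for all $i$.*

*Proof.* Let $j:S^\circ\to S$ be the inclusion and $\mathcal G=Rj_*\mathcal A[l]$. The middle group is the $i$-th cohomology of the stalk $\mathcal G_w$.

The universal graph over $V_e$ is smooth over $S$ for every $e\ge1$. By smooth base change, the formation of $Rj_*\mathcal A[l]$ therefore commutes with restriction to the graph of a generic function. This gives the first isomorphism, and identifies $H^i(M^\circ,\mathcal A[l])$ with $H^i(M,\mathcal G)$. It remains to see that $\mathcal C\to V$ is locally acyclic for $\mathcal G$ at $w$.

By [Beilinson], Theorem 1.3, $\mathcal G$ is micro-supported on a closed conical subset $SS\subset T^*S$ of dimension $\le2$. In particular, the required local acyclicity holds at every smooth point of a fibre whose tangent line is annihilated by no nonzero covector of $SS$.

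The tangent directions of $S$ which are annihilated by such a covector form a set of dimension $\le1$. The functions in $V_e$ whose graph has a given tangent direction at a given point form a set of codimension $\ge2$. So the graph of a generic function has no such tangent line. ∎

*Proof of Theorem 1.1.* Injectivity is clear. By Lemma 1.2 and (F1), the cokernel is finitely generated and torsion-free. It therefore suffices to show that every $P\in A_g(\Omega(x))$ lies in $A(k(x,t))+lA_g(\Omega(x))$.

Let $V=V_{d-2}\times\mathbb A^4$, with coordinates $(h,b_1,b_2,\epsilon_1,\epsilon_2)$. We may take
$$g=h+\frac{\epsilon_1}{x-b_1}+\frac{\epsilon_2}{x-b_2}$$
and, by (F1), $\Omega=\overline{k(V)}$. Clearing denominators in $t=g(x)$ defines a flat family $\mathcal C\subset S\times V$.

Its fibre at the generic point $\xi$ of $\{\epsilon_1=\epsilon_2=0\}$ is $\Gamma_h\cup L_1\cup L_2$. Its fibre at the generic point of $\{\epsilon_i=0\}$ is the union of $L_i$ and the graph of a generic function of degree $d-1$. Lemma 1.3 applies to each of these three curves.

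Let $W$ be the normalisation of $\operatorname{Spec}\mathcal O^{\rm sh}_{V,\xi}$ in a finite extension of its function field over which $P$ is defined. It is an excellent, normal, strictly henselian local scheme of dimension $2$. Let $\Delta\subset W$ be the reduced divisor $\epsilon_1\epsilon_2=0$, and let a subscript $0$ denote the closed fibre.

The scheme $\mathcal C_W$ is normal, since its fibres over $W$ are reduced and its generic fibre is smooth. Let $U\subset\mathcal C_W^\circ$ be the locus which is smooth over $W$. Its complement in $\mathcal C_W$ is finite over $W$.

**Claim 1.** *After subtraction of an element of $A(k(x,t))$, the point $P$ extends to a section of $\mathcal A$ over $U$ which vanishes on $U_\Delta$.*

Choose a resolution $W'\to W$ ([Lipman]) whose closed fibre $E$ is a curve; it is connected. By (F2), $P$ extends over the regular scheme $U_{W'}$.

Let $\Theta$ be a component of the divisor $\epsilon_1\epsilon_2=0$ in $W'$, and $O$ the local ring at its generic point. Then $P$ extends over all of $\mathcal C_O^\circ$. To see this, resolve the nodes and apply (F2); the exceptional chains of rational curves are contracted in $\mathcal A$. Lemma 1.3 now gives $Q_\Theta\in A(k(x,t))$ with $P=Q_\Theta$ on $U_\Theta$.

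If $\Theta$ and $\Theta'$ meet at a point $e\in E$, then $Q_\Theta=Q_{\Theta'}$, because $U_e\to S$ is dominant. Every $\Theta$ meets the connected curve $E$, so all the $Q_\Theta$ are equal. Subtract their common value from $P$. The resulting section is constant on the fibres of the proper birational map $U_{W'}\to U$, and so descends to the normal scheme $U$. This proves Claim 1.

Let $Y$ be the normalisation of $\mathcal C_W$ in the finite étale $\mathcal A[l]$-torsor $[l]^{-1}(P)\to U$. By Claim 1, this torsor has a zero section over $U_\Delta$. Let $Z\subset Y$ be the closure of that section, and $Z'$ the closure of its complement in $Y|_{U_\Delta}$. The components of $Y_\Delta$ have dimension $2$, so $Y_\Delta=Z\cup Z'$ as sets. Moreover $Z$ and $Z'$ are disjoint over $U$.

**Claim 2.** *Let $s$ be a generic point of $\Delta$, and $w$ a point of $\mathcal C_s$ outside its vertical component. Then $Z$ and $Z'$ are disjoint over $w$.*

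Let $O$ and $X$ be the strict henselisations of $W$ at $s$ and of $\mathcal C_W$ at $w$. A finite base change does not affect the cohomology groups in Lemma 1.4, so that lemma applies to $X$.

Over $M^\circ$, the torsor $Y$ is therefore isomorphic to the pullback of a torsor $Y_\Sigma$ on $\Sigma^\circ$. This isomorphism is defined on the generic fibre of $X^\circ\otimes_OO'$ for some finite extension $O'/O$ of discrete valuation rings. It extends over $X^\circ\otimes_OO'$, which is regular.

The zero section now trivialises $Y_\Sigma$ over $X_0^\circ$. By Lemma 1.4 for $i=0,1$, this trivialisation comes from $\Sigma^\circ$. Thus $Y$ has a section over $X^\circ\otimes_OO'$ which extends the zero section.

The image of this section in $Y|_{X^\circ}$ is a connected component whose special fibre is the zero section. It therefore has degree $1$ over $X^\circ$. Its closure is a connected component of the normal scheme $Y|_X$, which contains $Z|_X$ and misses $Z'|_X$. This proves Claim 2.

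**Claim 3.** *The closure $D$ of the zero section over $U_0$ is open and closed in $Y_0$.*

Let $y$ be a closed point of $D$. Since $L_1$ and $L_2$ are disjoint, we may assume by symmetry that $y$ does not lie over $L_2$. The ring $\mathcal O_{Y,y}$ is excellent and normal of dimension $3$. By Grothendieck's connectedness theorem ([Grothendieck], XIII, Théorème 2.1), applied to its completion, the punctured spectrum
$$N=\operatorname{Spec}(\mathcal O_{Y,y}/\epsilon_2)\setminus\{y\}$$
is connected.

A point of $N$ in the closed fibre is a generic point of $Y_0$, and so lies over $U$. Any other point of $N$ lies over a generic point of $\Delta$ at which $\epsilon_2=0$. It does not lie over the vertical component $x=b_2$, since $y$ does not. By Claim 2, we get $N\cap Z\cap Z'=\emptyset$.

As $N$ is connected and meets $Z$, it is contained in $Z$. Hence every component of $Y_0$ through $y$ lies in $D$, which proves Claim 3.

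Since $Y$ is proper over the henselian scheme $W$, the set $D$ is the closed fibre of an open and closed subscheme of $Y$. Over the connected scheme $U$ this subscheme is finite étale, and it has degree $1$ over $U_0$. So it is a section of $[l]^{-1}(P)$, and $P$ is divisible by $l$. ∎

Theorem A is the case $T=A$ of the next statement.

**Corollary 1.5.** *Let $A$ be arbitrary, $A_0=\operatorname{Tr}_{k(x,t)/k}(A)$, and $T$ a torsor under $A$. If $g\in\Omega(x)$ is generic of degree $\ge3$, then $T_g(\Omega(x))=T(k(x,t))+A_0(\Omega)$.*

*Proof.* By (F1), $A$ is isogenous to a product of three factors: a constant abelian variety, an abelian variety over $k(x)$ with zero $k$-trace, and one with zero $k(x)$-trace. Apply (F1) to the second factor and Theorem 1.1 to the third. It follows that every point of $A_g(\Omega(x))$ has a nonzero multiple in $A(k(x,t))+A_0(\Omega)$.

Let $P\in T_g(\Omega(x))$, and let $\mu$ be as in (F3). Since $A_0(\Omega)$ is divisible, there are $\beta\in A_0(\Omega)$ and $r>0$ with $r\mu(P-\beta)\in A(k(x,t))$. So $P-\beta$ is algebraic over $k(x,g)$, and by Lemma 1.2 (i) it is rational over this field. ∎

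**Remark 1.6.** Let $S'$ be any surface over $k$, with a dominant, generically étale rational map to $\mathbb A^2$. Applied to Weil restrictions, Corollary 1.5 gives the same conclusion for the inverse image of $\Gamma_g$ in $S'$. This family of curves does not depend on the abelian scheme.

## §2. Bijective Specialisations

In §2 and §3, $k$ is a field which is **not algebraic over a finite field**, $\bar k$ is an algebraic closure of $k$, and $\Omega$ is an algebraic closure of $\bar k(V_d)$. We write $\eta\in V_d(\Omega)$ for the generic function.

Every sufficiently large finitely generated subfield $k_0\subset k$ is infinite, hence Hilbertian. Call a subset of $V_d(k)$ *thick* if it contains a Hilbert subset of $V_d(k_0)$ for all sufficiently large such $k_0$. Thick sets are Zariski dense and stable under finite intersection. The $k$-points of a dense open subset of $(V_d)_{\bar k}$ form a thick set.

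**Theorem 2.1.** *Let $T$ be a torsor under an abelian variety $A$ over $k(x,t)$. Let $d$ be sufficiently large ($d\ge3$ suffices if $k$ is perfect). Then there is a **thick** set of $g\in V_d(k)$ such that*
$$T(k'(x,t))\to T_g(k'(x))$$
*is **bijective** for every algebraic extension $k'/k$.*

We begin with finite schemes and Néron–Severi groups.

**Lemma 2.2.** *Let $Z$ be a finite scheme over $\bar k(x,t)$. Then $Z(\bar k(x,t))\to Z_g(\bar k(x))$ is bijective for all $g$ in a dense open subset of $V_d(\bar k)$.*

*Proof.* It suffices to treat $Z=\operatorname{Spec}L$ with $L$ a field different from $\bar k(x,t)$. Let $f(x,t,Y)$ be the minimal polynomial of an element of $L\setminus\bar k(x,t)$. By Lemma 1.2 (i), $f(x,\eta,Y)$ is irreducible over $\Omega(x)$. By the Bertini–Noether theorem, $f(x,g,Y)$ is irreducible over $\bar k(x)$ for general $g$. It then has no root, so $Z_g(\bar k(x))=\emptyset$. ∎

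**Lemma 2.3.** *Let $V'\to(V_d)_{\bar k}$ be a dominant, generically finite morphism of integral varieties, and $\mathcal X\to V'$ a smooth projective morphism. For $g$ in a thick set, there is a point $v\in V'(\bar k)$ over $g$ at which the cokernel of*
$$\operatorname{NS}(\mathcal X_\Omega)\to\operatorname{NS}(\mathcal X_v)$$
*is trivial if $p=0$, and is a finite $p$-group if $p>0$.*

*Proof.* Fix a prime $l\ne p$. For $k_0$ large, the data descend to a finite extension of $k_0$. After shrinking, $V'$ is smooth over that extension, and maps to an open subset of $(V_d)_{k_0}$ by a finite radicial map followed by a finite étale one.

The direct image of the local system of the groups $H^2(\mathcal X_v,\mathbb Q_l(1))$ is then lisse. Its monodromy group is a compact $l$-adic Lie group, so its Frattini subgroup is open. Hence, for $g$ in a Hilbert subset of $V_d(k_0)$, the decomposition group at $g$ surjects onto it ([Serre], 10.6).

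At a point $v$ over such a $g$, the image of Galois is open in the monodromy group of $V'$. At any point with this property, the specialisation map on $\operatorname{NS}\otimes\mathbb Q$ is bijective: see [André], Théorème 5.2, for $p=0$, and [Ambrosi], §1.4, for $p>0$. Finally, $\operatorname{NS}$ is invariant under extension of algebraically closed fields, and the cokernel has no torsion of order invertible in $k$ ([Maulik-Poonen], Propositions 3.1 and 3.6). ∎

**Proposition 2.4.** *Let $A$ be an abelian variety over $\bar k(x,t)$, and $d\ge3$. There are an integer $N>0$ and a thick set of $g$ for which $A(\bar k(x,t))\to A_g(\bar k(x))$ becomes bijective after inverting $N$.*

*Proof.* The assertion is invariant under isogeny. If $A$ is defined over $\bar k(x)$, both groups equal $A(\bar k(x))$. By (F1) we may thus assume that the $\bar k(x)$-trace of $A$ is zero, so that $\Lambda=A(\bar k(x,t))$ is finitely generated.

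Choose a prime $l\ne p$ with $\Lambda[l]=0$. Apply Lemma 2.2 to the schemes $[l]^{-1}(P)$, where $P$ runs over representatives of $\Lambda/l\Lambda$, including $0$. For general $g$, we find that $A_g(\bar k(x))[l]=0$ and that specialisation is injective modulo $l$. So $A_g$ has zero $\bar k$-trace. Also the kernel of specialisation is $l$-divisible, hence contained in the finite group $\Lambda^{\rm tor}$.

We turn to the cokernel. Choose a smooth, projective, geometrically connected curve $X$ over $\bar k(x,t)$ whose Jacobian $J$ admits a surjection $\pi:J\to A$ ([Milne], Theorem 10.1). Choose $\iota:A\to J$ with $\pi\iota=N_1>0$, and a divisor on $X$ of degree $N_2>0$.

The curve $X_\eta$ is the generic fibre of a smooth projective surface over $\Omega$ fibred over $\mathbb P^1$. Spread this surface out to $\mathcal X\to V'$, and shrink $V'$ so that $\mathcal X_v\to\mathbb P^1$ has generic fibre $X_g$ whenever $v$ lies over $g$. Take $g$ general and $v$ as in Lemma 2.3. Let $O\subset\Omega$ be a valuation ring centred at $v$, with residue field $\bar k$.

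Let $R\in A_g(\bar k(x))$. The obstruction to representing $\iota(R)$ by a line bundle on $X_g$ is killed by $N_2$. So $N_2\iota(R)$ is represented by a line bundle $\mathcal L$ on $\mathcal X_v$. By Lemma 2.3,
$$\mathcal L^{\otimes q}\simeq\mathcal M|_{\mathcal X_v}\otimes\mathcal N,$$
where $q$ is $1$ or a power of $p$, $\mathcal M$ is a line bundle on $\mathcal X_O$, and $\mathcal N$ is algebraically trivial.

The bundle $\mathcal N$ is a point of the abelian variety $\operatorname{Pic}^0(\mathcal X_v)_{\rm red}$ over $\bar k$. Its image under $\pi$ vanishes, because $A_g$ has zero trace. The bundle $\mathcal M$ has degree $0$ on the fibres over $\mathbb P^1$. It thus defines, via $\pi$, a section of $\mathcal A$ over the local ring of $\mathbb P^1_O$ at the generic point of the special fibre.

By Theorem 1.1, the generic value of this section comes from some $Q\in\Lambda$. Its special value is then $Q_g$, and we obtain $qN_1N_2R=Q_g$. The proposition follows with $N=\max(p,1)N_1N_2\,\sharp(\Lambda^{\rm tor})$. ∎

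*Proof of Theorem 2.1.* Consider first $k'=\bar k$. Put $\Lambda=A(\bar k(x,t))$. By (F1) and the divisibility of the trace, $\Lambda/r\Lambda$ is finite for every $r>0$.

Let $N$ be as in Proposition 2.4, and $\mu$, $m$ as in (F3). Take $g$ in the thick set of that proposition, such that Lemma 2.2 holds for the following finitely many schemes:

- $[l]^{-1}(P)$, for the primes $l\mid N$ (including $p$) and representatives $P$ of $\Lambda/l\Lambda$, among them $0$;
- $\mu^{-1}(P)$, for representatives $P$ of $\Lambda/m\Lambda$.

The kernel of $\Lambda\to A_g(\bar k(x))$ has no $l$-torsion for $l\mid N$, so it is zero. If $lR=(P+lP')_g$ with $P$ a representative, then $R-P'_g$ is a point of $[l]^{-1}(P)_g$, so $R$ comes from $\Lambda$. Thus the cokernel has no $l$-torsion for $l\mid N$, and it is zero as well.

Injectivity for $T$ follows. For $R\in T_g(\bar k(x))$, write $\mu(R)=(P+mP')_g$ with $P$ a representative. Then $R-P'_g$ is a point of $\mu^{-1}(P)_g$, so $R$ comes from $T(\bar k(x,t))$. This settles $k'=\bar k$, and Galois descent settles every perfect $k'$.

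Now let $p>0$ and $k'$ be arbitrary. By Galois descent we may assume that $k'$ contains the separable closure $k^{\rm sep}$. Let $A_0$ be the $\bar k$-trace of $A$. Every element of $\Lambda$ has a $p$-power multiple in $A(k^{\rm sep}(x,t))$. By (F1), $A(k^{\rm sep}(x,t))+A_0(\bar k)$ therefore has finite index in $\Lambda$.

Hence, modulo $A(k^{\rm sep}(x,t))$, every point of $T(\bar k(x,t))$ lies in one of finitely many orbits of $A_0(\bar k)$. These orbits form a family of finite type. In a fixed projective embedding of $T$, their points thus have polynomial coordinates of degree at most some $\delta$ in $x$. Assume that $d>2\delta$.

It remains to prove the following. Let $a,b\in\bar k[x,t]$ have degree $\le\delta$ in $x$, with $b\ne0$, and suppose that $w=a(x,g)/b(x,g)$ lies in $k'(x)$. Then $a/b\in k'(x,t)$.

Write $a=\sum e_ia_i$ and $b=\sum e_ib_i$, where $(e_i)$ is a basis of $\bar k/k'$ and $a_i,b_i\in k'[x,t]$. Then $a_i(x,g)=wb_i(x,g)$ for all $i$, so $a_ib_j-a_jb_i$ vanishes on $\Gamma_g$. The irreducible equation of $\Gamma_g$ has degree $d>2\delta$ in $x$, so $a_ib_j=a_jb_i$. Thus $a/b=a_j/b_j$ for any $j$ with $b_j\ne0$. ∎

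*Proof of Theorem B.* Let $n=1$. Choose $x\in K$ with $K/k(x)$ finite and separable, and apply Theorem 2.1 to the Weil restriction of $T$ from $K(t)$ to $k(x,t)$. This gives infinitely many suitable values $u=g(x)$.

For $n>1$, extend $T$ to a torsor over a dense open subset $U\subset\mathbb A^n_K$, which may be taken arbitrarily small. The case $n=1$, over the constant field $k(t_1,\dots,t_{n-1})$, gives a suitable value of $t_n$ in $K(t_1,\dots,t_{n-1})$ whose graph meets $U$. Restrict the torsor to this graph and apply induction. By (F2), the specialisation maps compose. ∎

*Proof of Corollary C.* By (F2) we may shrink $S$, and assume that it is finite étale over an open subset of $\mathbb A^1\times\mathbb A^n$. Let $E$ be an elliptic curve over $k$. Apply Theorem B, with $B=\mathbb P^1$, to the Weil restriction of $\mathcal A\times E$, and let $C$ be the inverse image of the graph of $u$.

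Then $C$ is smooth, and restriction to $C$ is bijective for both $\mathcal A$ and $E$. Torsion sections of $E$ over $S_{\bar k}$ are constant, so the same holds over $C_{\bar k}$. Hence $C$ is geometrically connected. ∎

**Remark 2.5.** Lemma 2.3 alone does not suffice. For $p=0$, the elliptic curve $y^2=z^3+xz+t$ has no nonzero point over $\bar k(x,t)$. Yet every member $t=c$ of the pencil of horizontal lines carries the point $(z,y)=(0,\sqrt c)$ over $\bar k$. Hilbert's theorem can make such points irrational over a finitely generated constant field. Theorem 1.1 is what ensures that, for our curves, they do not exist.

## §3. Curves and Schinzel's Problem

We keep the notations of §2 and assume that $p=0$. Fix a nonconstant $x\in K=k(B)$.

**Proposition 3.1.** *Let $X$ be a smooth, projective, geometrically connected curve of genus $\ge1$ over $K(t)$. For $d$ sufficiently large, there is a thick set of $g\in V_d(k)$ such that $X(k'(B)(t))\to X_g(k'(B))$ is **bijective** for every algebraic extension $k'/k$.*

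The proof uses the following lifting property.

**Lemma 3.2.** *Assume that $X$ has genus $\ge2$. For $g$ in a dense open subset of $V_d(\bar k)$, every point of $X_g(\bar k(B))$ is a specialisation of a point of $X_\eta(\Omega(B))$.*

*Proof.* Consider the relatively minimal model of $X_\eta$ over $B_\Omega$. Let $\omega$ be its relative canonical class, $\Phi$ a fibre and $H$ an ample divisor. For suitable $a,b>0$, the class $a\omega+b\Phi-H$ contains an effective divisor $D$. Spread these data out to a family of relatively minimal fibrations $\mathcal X_v\to B$, over a variety $V'$ which is dominant and generically finite over $(V_d)_{\bar k}$.

For a section $\sigma$ of $\mathcal X_v$, the number $\omega\cdot\sigma$ is bounded in terms of the two genera and the number of singular fibres. This is [Tan], Theorem A, or Hurwitz's formula if the fibration is trivial. So the bound is uniform in $v$.

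If $\sigma\not\subset D$, then $H\cdot\sigma\le a\,\omega\cdot\sigma+b$, and otherwise $H\cdot\sigma\le H\cdot D$. Hence the relative scheme of sections is of finite type over $V'$. After shrinking $V'$, all its irreducible components dominate $V'$. ∎

*Proof of Proposition 3.1.* Let $Y\subset T$ be the Weil restrictions of $X\subset\operatorname{Pic}^1_X$ to $k(x,t)$. Then $T$ is a torsor under an abelian variety $A$. Theorem 2.1 gives injectivity, and settles the case of genus $1$. By Galois descent, it remains to prove surjectivity for genus $\ge2$ and $k'=\bar k$. Let $A_0$ be the $\bar k$-trace of $A$, and take $d\ge3$ with $2d+1>\dim A_0$.

Let $R\in Y_g(\bar k(x))$. By Lemma 3.2 and Corollary 1.5, $R$ is a specialisation of a point $Q_\eta+\beta\in Y_\eta(\Omega(x))$, with $Q\in T(\bar k(x,t))$ and $\beta\in A_0(\Omega)$. Let $Z\subset A_0$ be the closure of the image of $\beta$. Then $R=(Q+\beta_0)_g$ for some $\beta_0\in Z(\bar k)$.

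Since $\dim Z<2d+1$, the function $\eta$ is not defined over the algebraic closure of $\bar k(\beta)$. It is therefore transcendental over $\bar k(\beta)(x)$, so $(\beta,x,\eta)$ is a generic point of $Z\times\mathbb A^2$. It follows that $Q+Z\subset Y$, and in particular $Q+\beta_0\in Y(\bar k(x,t))$. ∎

Theorem D follows from Proposition 3.1 by the induction used for Theorem B.

For Theorem E we must also treat conics. We do so by the usual residue argument (cf. [Fein-Saltman-Schacher]), in a form which can be combined with Proposition 3.1. For a closed point $c\in B$, write $K_c$ for the completion of $K$ at $c$.

**Lemma 3.3.** *Assume that $k$ is Hilbertian. Let $\alpha=(f_1,f_2)$ be a nonsplit quaternion algebra over $K(t)$. For infinitely many $c$, there is a nonempty open subset $U_c\subset K_c$ such that $\alpha(u)$ is defined and nonsplit over $K$ for all $u\in K\cap U_c$.*

*Proof.* This is clear if the class of $\alpha$ comes from $\operatorname{Br}(K)$. Otherwise, by Faddeev's exact sequence, $\alpha$ ramifies at a closed point of $\mathbb A^1_K$, with residue field $L=K(\theta)$ say. Write $f_i=(t-\theta)^{m_i}\phi_i$ with $\phi_i(\theta)\in L^\times$. Then
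$$a=(-1)^{m_1m_2}\phi_1(\theta)^{m_2}\phi_2(\theta)^{-m_1}$$
is not a square in $L$.

Choose $y$ transcendental over $k$ with $L=K(y)$. By Hilbert's theorem, for infinitely many $\lambda\in k$ the place $y=\lambda$ of $k(y)$ is inert in $L(\sqrt a)$. Let $w$ be the place of $L$ above it, and $c$ its restriction to $K$.

For all but finitely many $\lambda$, the place $w$ is unramified over $c$, and its residue field is generated over $k(c)$ by $y(w)=\lambda$. So $L_w=K_c$.

Put $U_c=\{u\in K_c: w(u-\theta)=1\}$. Again with finitely many exceptions for $\lambda$, each $\phi_i(u)$ is a unit congruent to $\phi_i(\theta)$ for all $u\in U_c$. The residue of $\alpha(u)$ at $c$ is then the reduction of $a$, which is not a square. ∎

*Proof of Theorem E.* We prove more generally that, if a scheme $Z$ of finite type and dimension $\le1$ over $K(\mathbf t)$ has no rational point, then $Z_u(K)=\emptyset$ for a Zariski dense set of $u$. The fields $k(t_1,\dots,t_{n-1})$ are Hilbertian, so by induction we may assume that $n=1$.

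Stratify $Z_{\rm red}$ by a finite scheme and finitely many smooth connected curves. A stratum which is not geometrically connected maps to a finite scheme without rational points, namely the spectrum of its field of constants. Any other curve in the stratification has the form $X\setminus D$, where $X$ is smooth, projective and geometrically connected, $D$ is finite, and $X(K(t))=D(K(t))$. If such an $X$ has genus $0$, it has only finitely many rational points, hence none. It is then the conic of a nonsplit quaternion algebra.

Apply Lemma 3.3 to these conics, using distinct points $c_1,\dots,c_r$. By weak approximation there are $a\in K$ and $b\in K^\times$ with $a+b\,\mathcal O_{B,c_i}\subset U_{c_i}$ for all $i$. Substitute $a+bt$ for $t$. Then none of the conics has a $K$-point at $t=g(x)$, provided that $g(x)$ is regular at every $c_i$. This is a dense open condition on $g$.

Take $d$ large. For $g$ in a thick set, specialisation is also bijective on the rational points of all the finite schemes above, by Lemma 2.2 applied to their Weil restrictions and Galois descent. It is bijective for all the curves $X$ of positive genus by Proposition 3.1. For general such $g$, no stratum acquires a rational point, so $Z_g(K)=\emptyset$. ∎

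**Remark 3.4.** The Hilbertian hypothesis cannot be dropped from Theorem E. By Tsen's theorem, $y^2=xz^2+u$ is soluble in $\mathbb C(x)$ for every $u\in\mathbb C(x)$, whereas $y^2=xz^2+t$ is not soluble in $\mathbb C(x,t)$.
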